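\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Optimal mixed inequalities \\ for intermediate Diophantine exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
O.\,N.\,German estimated the second intermediate exponent $\gb_2$ of a real $n\times m$ matrix from below in terms of the regular exponent $\gb_1$ and the uniform exponent $\ga_1$. We extend his inequalities to higher indices and prove inequalities in the opposite direction. For finite $\gb_1$ we determine the joint spectrum of $(\ga_1,\gb_1,\gb_2)$ in all dimensions, outside an explicit bounded set of pairs $(\ga_1,\gb_1)$. We show that inside this set German's bound can be strictly improved. For $\min(m,n)=1$ there is no exceptional set, and we determine the spectrum of $(\ga_1,\gb_1,\gb_l)$ for every $l$.
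\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, $d=m+n\geq3$. We are interested in integer points close to the space of solutions of
\begin{equation}\label{eq:system}
  \Theta\vec x=\vec y,\qquad \vec x\in\R^m,\quad\vec y\in\R^n.
\end{equation}
We write $|\cdot|$ for the sup-norm.

\begin{definition}
Consider the inequalities $|\vec x|\leq t$, $|\Theta\vec x-\vec y|\leq t^{-\gamma}$. The \emph{regular exponent} $\gb_1$ is the supremum of those $\gamma$ for which they have a nonzero integer solution for an unbounded set of $t$. Asking for a solution for all large $t$ gives the \emph{uniform exponent} $\ga_1$.
\end{definition}

Transference inequalities compare these numbers with the exponents $\gb_1^\ast$, $\ga_1^\ast$ of $\tr\Theta$. They can be split into steps by means of the intermediate exponents $\gb_1,\gb_2,\ldots,\gb_{d-1}=\gb_1^\ast$. German \cite{G} showed that the first step, from $\gb_1$ to $\gb_2$, can be strengthened if $\ga_1$ is known. We study whether his estimate is optimal, and what a uniform exponent contributes to the later steps.

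Section \ref{sec:known} reviews earlier work. Section \ref{sec:inter} contains German's theorem and our results. In Section \ref{sec:templates} we pass to the parametric geometry of numbers. The inequalities are proved in Section \ref{sec:ineq}, and their optimality in Section \ref{sec:opt}.

\section{Known inequalities}\label{sec:known}

For $0<\alpha\leq\beta<\infty$ we use throughout the notation
\[ r=\beta/\alpha,\qquad \sigma_k=\sum_{i=0}^{k-1}r^i,\qquad \bs_k=\sum_{i=0}^{k-1}r^{-i},\qquad \sigma_0=\bs_0=0. \]
A row or a column is called \emph{independent} if its entries together with $1$ are linearly independent over $\Q$.

\subsection{Mixed transference inequalities}

The inequalities of Khintchine and Dyson between $\gb_1$ and $\gb_1^\ast$ were refined with the help of $\ga_1$ by Laurent \cite{L1} for $d=3$, by Bugeaud and Laurent \cite{BL} for $\min(m,n)=1$, and by German \cite{G0} in general. For $d=3$ Laurent found the whole spectrum. For independent rows and columns of any length Schleischitz \cite{Sch} described the triples $(\ga_1,\gb_1,\gb_1^\ast)$ giving equality in the Bugeaud--Laurent inequalities, and asked for the spectrum of this triple. Schmidt and Summerer (see \cite{SS,GM}) proved that an independent row satisfies
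\begin{equation}\label{eq:SS}
  \ga_1\leq\frac{1+\gb_1}{1+\gb_1^\ast}\,,\qquad \ga_1^\ast\leq\frac{1+1/\gb_1}{1+1/\gb_1^\ast}\,.
\end{equation}

\subsection{Regular versus uniform exponents}

Put $\alpha=\ga_1$, $\beta=\gb_1$. Dirichlet's theorem gives $\beta\geq\alpha\geq m/n$. For independent rows and columns Marnat and Moshchevitin \cite{MM} proved the optimal inequalities
\begin{equation}\label{eq:MM}
  \alpha\leq\sigma_m\quad(n=1),\qquad\qquad\alpha\bs_n\leq1\quad(m=1).
\end{equation}
Equality holds for the regular graphs of Schmidt and Summerer \cite{SS2}. Rivard-Cooke gave a proof of \eqref{eq:MM} by the parametric geometry of numbers, see \cite{RR}. For $m=2$, $n\geq2$ Moshchevitin \cite{M} improved Jarn\'{\i}k's bound $\beta\geq\alpha(\alpha-1)$.

\section{Intermediate exponents}\label{sec:inter}

For $I\subseteq\{1,\ldots,m\}$ let $\vec L_I$ be the exterior product of those columns of $\binom{E_m}{\Theta}$ whose numbers lie in $I$. Here $E_m$ is the identity matrix and $\vec L_\varnothing=1$.

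\begin{definition}[\cite{G}]
Let $1\leq p\leq d-1$ and $k_0=\max(0,m-p)$. The exponent $\gb_p$ is the supremum of those $\gamma$ for which the inequalities
\[ |\vec L_I\wedge\vec Z|\leq t^{1-(\#I-k_0)(1+\gamma)},\qquad I\subseteq\{1,\ldots,m\}, \]
have a nonzero solution $\vec Z\in\wedge^p(\Z^d)$ for an unbounded set of $t$. Asking for a solution for all large $t$ gives $\ga_p$.
\end{definition}

It is convenient to set
\[ B_l=\max(0,l-m)+\frac1{1+\gb_l}\,,\qquad \rho_l=\frac{1+\gb_1}{1+\gb_l}\qquad(1\leq l\leq d-1), \]
and $B_d=n$. The going-up and going-down inequalities of Laurent \cite{L2} and German \cite{G} then read
\begin{equation}\label{eq:chain}
  \frac lj\,B_j\leq B_l\leq B_j+\frac{l-j}{d-j}\,(n-B_j),\qquad 1\leq j\leq l\leq d-1.
\end{equation}
For $\min(m,n)=1$ Roy \cite{R} showed that, together with Dirichlet's bound, they describe the spectrum of $(\gb_1,\ldots,\gb_{d-1})$. German's mixed inequality \cite[Theorem 2]{G} takes the following form.

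\begin{classic}\label{t:german}
If $\alpha=\ga_1$ and $\beta=\gb_1<\infty$, then $B_2\leq B_1+\min(1-\alpha B_1,\ rB_1)$.
\end{classic}

Our first result contains Theorem \ref{t:german} as the case $p=l=1$ of (i) and (ii).

\begin{theorem}\label{t:ineq}
Let $1\leq p\leq m$, $\alpha=\ga_p>0$ and $\beta=\gb_p<\infty$. Let $k\geq0$ and $l=p+k\leq d-1$.
\begin{enumerate}
  \item[\textup{(i)}] If $B_l<1$, then $B_{l+1}\leq B_l+1-\alpha B_p$.
  \item[\textup{(ii)}] If $B_l>k$, then $B_{l+1}\leq B_l+rB_p$.
  \item[\textup{(iii)}] If $\sigma_k<\alpha$, then $B_l\leq\sigma_{k+1}B_p$.
  \item[\textup{(iv)}] If $\alpha\bs_k\leq1$, then $B_l\leq k+(1-\alpha\bs_k)B_p$.
  \item[\textup{(v)}] If $l\leq m$, then $B_l\geq r^{l-m}(\alpha-\sigma_{m-l})B_p$.
\end{enumerate}
\end{theorem}

For $l=p$ the hypotheses of (i) and (ii) always hold. For $\min(m,n)=1$ and finite exponents, the case $p=1$, $l=d-1$ of (i) and (ii) gives \eqref{eq:SS}. The case $p=l=1$ of (v) is the inequality $\alpha\leq\sigma_m$.

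Statements (iii) and (iv) can be much stronger than Theorem \ref{t:german} followed by \eqref{eq:chain}. For instance, if $m=4$, $\ga_1=15$, $\gb_1=30$, that route gives at best $\gb_3\geq56/37$, whereas (iii) and (v) give $\gb_3=24/7$.

The next two theorems are the main results of the paper.

\begin{theorem}\label{t:spectrum}
Let $m\geq2$, $n\geq1$, $m/n\leq\alpha\leq\beta<\infty$, and
\[ T=\min\Big(r,\ 1+\beta-\alpha,\ \frac{n(1+\beta)-1}{d-1}\Big). \]
Every matrix with $\ga_1=\alpha$, $\gb_1=\beta$ satisfies
\begin{equation}\label{eq:spectrum}
  \max\Big(2,\ \frac{\alpha-\sigma_{m-2}}{r^{m-2}}\Big)\leq\frac{1+\gb_1}{1+\gb_2}\leq1+T.
\end{equation}
If $\alpha\geq m$ or $r\geq mn^2$, then every value of $\gb_2$ allowed by \eqref{eq:spectrum} is attained by such a matrix. If $\alpha<m$, then equality on the right is attained as soon as $r\geq2$.
\end{theorem}

The pairs $(\alpha,\beta)$ with $\alpha<m$ and $r<mn^2$ form a bounded set, which is empty for $n=1$. For rows and columns we can treat every index.

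\begin{theorem}\label{t:vectors}
Let $\min(m,n)=1$, $2\leq l\leq d-1$ and $m/n\leq\alpha\leq\beta<\infty$. An independent $\Theta$ with $\ga_1=\alpha$, $\gb_1=\beta$, $\rho_l=\rho$ exists if and only if \eqref{eq:MM} holds and, for $n=1$,
\begin{equation}\label{eq:row}
  \max\Big(l,\ \frac{\alpha-\sigma_{m-l}}{r^{m-l}}\Big)\leq\rho\leq
  \min_{1\leq j\leq l}\Big(\sigma_j+\frac{l-j}{d-j}(1+\beta-\sigma_j)\Big),
\end{equation}
while for $m=1$
\begin{equation}\label{eq:column}
  \max\big(0,\ 1-(l-1)\beta,\ (1+\beta-r)\sigma_{d-l}\big)\leq\rho\leq
  \min_{1\leq j\leq l}\frac{d-l}{d-j}(1-\alpha\bs_{j-1}).
\end{equation}
\end{theorem}

A dependent irrational column reduces to a shorter independent one by a rational change of coordinates. For general $m$, $n$, $p$ the bounds of Theorem \ref{t:ineq} are optimal in the following sense.

\begin{theorem}\label{t:higher}
Let $1\leq p\leq m$, $m'=m-p+1$, $m'/n\leq\alpha<\beta<\infty$ and $\alpha\bs_n\leq\sigma_{m'}$. Let $(1+\beta)C_j$ be the sum of the $j-p+1$ smallest of the numbers
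\[ r^i,\qquad 1+\beta-\alpha r^{-i}\qquad(i=0,1,2,\ldots), \]
counted with multiplicity. Then there is a matrix with $\ga_p=\alpha$, $\gb_p=\beta$ and
\begin{equation}\label{eq:higher}
  B_l=\min_{p\leq j\leq l}\Big(C_j+\frac{l-j}{d-j}(n-C_j)\Big),\qquad p\leq l\leq d-1.
\end{equation}
Among all matrices with $\ga_p=\alpha$, $\gb_p=\beta$, it has the least $\gb_{p+k}$ for each $k\geq1$ such that $\sigma_{k-1}<\alpha$ or $\alpha\bs_k\leq1$. This always includes $k=1$.
\end{theorem}

As in \cite{G}, no independence of the entries is required in Theorems \ref{t:spectrum} and \ref{t:higher}. Some of the extremal matrices have zero rows or columns.

One might hope that \eqref{eq:spectrum} is sharp for every pair $(\ga_1,\gb_1)$ that occurs. This is false already for $m=n=2$.

\begin{theorem}\label{t:two}
Let $m=2$, $1<\alpha=\ga_1<2$ and $\beta=\gb_1<\infty$. Then $1+r>\alpha$ and
\begin{equation}\label{eq:two}
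  \frac{1+\gb_1}{1+\gb_2}\leq1+\beta-\frac{\alpha(\alpha-1)}{1+r-\alpha}\,.
\end{equation}
This is strictly stronger than Theorem \ref{t:german} exactly when $\beta<\alpha^2$. There is a $2\times2$ matrix with $\alpha=4/3$, $\beta=5/3$, and for these values the right side of \eqref{eq:two} is $24/11<9/4=1+T$.
\end{theorem}

We do not determine the spectrum inside the bounded exceptional set, and we do not claim that \eqref{eq:two} is optimal. The case $\gb_1=\infty$ is not treated here.

\section{Schmidt's exponents and templates}\label{sec:templates}

Let $L_j(q)$ be the logarithm of the $j$-th successive minimum, with respect to $\Z^d$, of the body $|\vec x|\leq1$, $|\Theta\vec x-\vec y|\leq e^{-q}$. In the notation of \cite{G} we have $L_j(q)=s(1+\psi_j(s))$ with $q=ds/n$. So the relation between Diophantine exponents and Schmidt's exponents \cite[Proposition 1]{G} becomes
\begin{equation}\label{eq:dictionary}
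  \liminf_{q\to\infty}\frac1q\sum_{j\leq l}L_j(q)=B_l,\qquad
  \limsup_{q\to\infty}\frac1q\sum_{j\leq l}L_j(q)=\max(0,l-m)+\frac1{1+\ga_l}\,.
\end{equation}

\begin{definition}
A \emph{template} is a continuous piecewise linear map $P=(P_1,\ldots,P_d)$ on a ray $[q_0,\infty)$, with locally finitely many break points, such that, with $S_j=P_1+\ldots+P_j$,
\begin{enumerate}
  \item[(T1)] $0\leq P_1\leq\ldots\leq P_d\leq q$ and $S_d=nq$;
  \item[(T2)] all slopes of all $P_j$ lie in $[0,1]$;
  \item[(T3)] on each interval where $P_j<P_{j+1}$, the function $S_j$ is convex and has integer slopes.
\end{enumerate}
\end{definition}

We use the following theorem of Das, Fishman, Simmons and Urba\'nski \cite[Section 4]{DFSU}. For $\min(m,n)=1$ it is due to Schmidt, Summerer and Roy \cite{SS,R0,R}.

\begin{classic}\label{t:DFSU}
For every $\Theta$ there is a template $P$ such that $P-(L_1,\ldots,L_d)$ is bounded. Conversely, for every template there is such a $\Theta$.
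\end{classic}

In \cite{DFSU} the parameter is $mnq/d$ and the components are $P_j-nq/d$. Our normalization (T1) and the choice of $q_0$ are obtained by translating the parameter and adding a constant to all components, which is a bounded change.

By \eqref{eq:dictionary} we may compute all exponents from templates. Appending a component equal to $q$ increases $n$ by one, and inserting a first component equal to $0$ increases $m$ by one. We call this adding a zero row or a zero column.

Finally, by Mahler's duality theorem $q-L_d(q)$ differs by a bounded amount from the function $L_1$ of $\tr\Theta$. Hence a column is independent if and only if $q-P_d(q)\to\infty$.

\section{Proof of the inequalities}\label{sec:ineq}

Fix a template and an index $p$ as in Theorem \ref{t:ineq}. Put
\[ X=S_p,\qquad Y=q-S_p,\qquad U_j=q-P_j. \]
The functions $P_j$, $U_j$ are nonnegative and nondecreasing, $P_p\leq X$ and $U_p\geq Y$. By \eqref{eq:dictionary}, the lower and upper limits of $Y/X$ are $\ga_p$ and $\gb_p$.

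In this section $\alpha$, $\beta$ denote numbers with $0<\alpha<\ga_p$ and $\beta>\gb_p$, which tend to $\ga_p$, $\gb_p$ at the end of each proof. All values of the parameter are assumed large. Thus
\[ \alpha X\leq Y\leq\beta X,\qquad X\to\infty,\qquad Y\to\infty. \]
We write $f'(t-)$, $f'(t+)$ for one-sided slopes. Let $t^-$ be the least $u$ with $X(u)=X(t)$, and let $t^+$ be the least $v\geq t$ with $X'(v+)<1$. The function $X$ is constant on $[t^-,t]$, and $Y$ does not increase on $[t,t^+]$. Therefore
\begin{equation}\label{eq:growth}
  Y(t)\leq rY(t^-),\qquad X(t^+)\leq Y(t)/\alpha\leq rX(t).
\end{equation}

German's proof of Theorem \ref{t:german} uses the nearest points at which the first two minima coincide. The following lemma finds a whole chain of such coincidences. Its inductive use below is in the spirit of Rivard-Cooke's proof of \eqref{eq:MM}.

\begin{lemma}\label{l:main}
Let $p\leq l\leq d-1$.

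\textup{(a)} If $S_l'(t-)<1$, then $P_{j+1}(t^-)\leq P_j(t)$ for $p\leq j\leq l$, and $U_{l+1}(t)\geq\alpha X(t)$.

\textup{(b)} If $S_l'(t+)>l-p$, then $U_{j+1}(t^+)\geq U_j(t)$ for $p\leq j\leq l$, and $P_{l+1}(t)\leq Y(t)/\alpha$.
\end{lemma}

\begin{proof}
(a) Let $\tau_j$ be the least point of $[t^-,t]$ such that $S_j'<1$ on $(\tau_j,t)$. Since $S_j'\leq S_{j+1}'$, we have $\tau_p\leq\ldots\leq\tau_l$. The left slope of $S_j$ at $\tau_j$ is positive: it is at least $1$ if $\tau_j>t^-$, and $X$ has positive left slope at $t^-$.

Suppose that $P_j(\tau_j)<P_{j+1}(\tau_j)$. By (T3), both slopes of $S_j$ at $\tau_j$ are then at least $1$. This contradicts the choice of $\tau_j$ if $\tau_j<t$, and the hypothesis if $\tau_j=t$. So $P_j(\tau_j)=P_{j+1}(\tau_j)$. This gives the first assertion, and also
\[ U_{l+1}(t)\geq U_l(\tau_l)\geq U_{l-1}(\tau_{l-1})\geq\ldots\geq U_p(\tau_p)\geq Y(t^-)\geq\alpha X(t). \]

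(b) Let $\tau_j$ be the greatest point of $[t,t^+]$ such that $S_j'>j-p$ on $(t,\tau_j)$. Since $S'_{j+1}\leq S_j'+1$, we have $\tau_l\leq\ldots\leq\tau_p$. The right slope of $S_j$ at $\tau_j$ is less than $j-p+1$, by the choice of $\tau_j$ or of $t^+$.

If $P_j(\tau_j)<P_{j+1}(\tau_j)$, then by (T3) both slopes are at most $j-p$, which is impossible as in (a). So $P_j(\tau_j)=P_{j+1}(\tau_j)$. This gives the first assertion, and
\[ P_{l+1}(t)\leq P_l(\tau_l)\leq\ldots\leq P_p(\tau_p)\leq X(t^+)\leq Y(t)/\alpha. \qedhere \]
\end{proof}

For $l=p+k\leq d$ set $M_k=P_{p+1}+\ldots+P_l$, $N_k=U_{p+1}+\ldots+U_l$, and
\begin{align*}
  g_k&=\min\Big(1,\frac{M_k}Y\Big)=\frac{M_k}{M_k+\max(0,\,q-S_l)}\,,\\
  h_k&=\min\Big(1,\frac{N_k}X\Big)=\frac{N_k}{N_k+\max(0,\,S_l-kq)}\,.
\end{align*}
The right-hand expressions show that
\begin{equation}\label{eq:mono}
\begin{aligned}
  &g_k\ \text{ is nondecreasing on intervals where }\ S_l'\geq1,\\
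  &h_k\ \text{ is nondecreasing on intervals where }\ S_l'\leq k.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
(i) Let $t\to\infty$ so that $S_l(t)/t\to B_l$. Let $s\leq t$ be the last point with $S_l'(s-)<1$. The function $q-S_l$ does not increase on $[s,t]$, and $t-S_l(t)\to\infty$. Hence $s$ exists, $s\to\infty$, and $S_l(s)/s\leq S_l(t)/t$. By Lemma \ref{l:main}(a), $P_{l+1}(s)\leq s-\alpha X(s)$, which gives (i).

(ii) Take $t$ as before, and let $s\geq t$ be the first point with $S_l'(s+)>k$. As $B_l>k$, this point exists and $S_l(s)/s\leq S_l(t)/t$. By Lemma \ref{l:main}(b), $P_{l+1}(s)\leq Y(s)/\alpha$. It remains to note that $\limsup Y/q=\gb_pB_p$.

(iii) We show by induction on $k$ that $S_l\leq\sigma_{k+1}X$ for all large $q$ if $\sigma_k<\alpha$. The case $k=0$ is trivial. For $k\geq1$ the induction hypothesis gives $S_{l-1}\leq\sigma_kX<Y$. So $q-S_{l-1}\to\infty$, and $S_{l-1}'<1$ at arbitrarily large points.

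Suppose first that $X'(t+)>0$. Let $s\geq t$ be the first point with $S_{l-1}'(s+)<1$. For $s'$ slightly greater than $s$, the point $u=(s')^-$ lies in $(t,s']$, and Lemma \ref{l:main}(a) gives
\[ M_k(u)\leq S_{l-1}(s')\leq\sigma_kX(u)\leq\sigma_kY(u)/\alpha. \]
Letting $s'\to s$, we find a point of $[t,s]$ at which $g_k\leq\sigma_k/\alpha$. By \eqref{eq:mono}, $g_k(t)\leq\sigma_k/\alpha<1$. Hence $S_l(t)\leq(1+r\sigma_k)X(t)=\sigma_{k+1}X(t)$. If $X'(t+)=0$, apply this at the right end of the interval on which $X$ is constant.

(iv) With the present choice of $\alpha$, $\beta$ we have $\alpha\bs_k<1$. We show by induction that $N_k\geq\bs_kY/r$ for all large $q$. This suffices, since $S_l=kq+X-N_k$. The case $k=0$ is trivial.

Let $k\geq1$. We claim that $h_k(t)\geq\alpha\bs_k$ whenever $X'(t-)<1$. If $S_{l-1}'\leq k-1$ from some point on, then $X-N_{k-1}$ is bounded above, so $h_k\to1$ and the claim holds. Otherwise let $s\leq t$ be the last point with $S_{l-1}'(s-)>k-1$. For $s'$ slightly less than $s$, the point $v=(s')^+$ lies in $[s',t)$. Lemma \ref{l:main}(b), the induction hypothesis and \eqref{eq:growth} give
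\[ N_k(v)\geq Y(s')+N_{k-1}(s')\geq\bs_kY(s')\geq\alpha\bs_kX(v). \]
Letting $s'\to s$ and using \eqref{eq:mono} on $[s,t]$ proves the claim.

For an arbitrary $t$, let $u\leq t$ be the last point with $X'(u-)<1$. Then $N_k(t)\geq\alpha\bs_kX(u)\geq\bs_kY(u)/r\geq\bs_kY(t)/r$.

(v) Put $\gamma_k=\liminf g_k$. We claim that
\begin{equation}\label{eq:gamma}
  \gamma_{k+1}\leq1/\alpha+r\gamma_k\qquad(p+k\leq m).
\end{equation}
We may assume that $\gamma_k<1$. Let $t\to\infty$ so that $g_k(t)\to\gamma_k$. Then $t-S_l(t)\to\infty$, and we can choose $s$ as in (i). By \eqref{eq:mono}, $g_k(s)\leq g_k(t)<1$. Lemma \ref{l:main}(a) and \eqref{eq:growth} give
\[ M_{k+1}(s^-)\leq X(s)+g_k(s)Y(s)\leq\big(1/\alpha+rg_k(t)\big)Y(s^-), \]
which proves \eqref{eq:gamma}.

By (T1), $S_{m+1}\geq q$, so $\gamma_{m-p+1}=1$. Iterating \eqref{eq:gamma} we get
\[ 1\leq\sigma_{m+1-l}/\alpha+r^{m+1-l}\gamma_k,\qquad\text{that is,}\qquad 1+\beta\gamma_k\geq r^{l-m}(\alpha-\sigma_{m-l}). \]
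Finally, $S_l\geq X+g_kY$ implies $B_l\geq B_p+\gamma_k(1-B_p)=(1+\gb_p\gamma_k)B_p$.
\end{proof}

Inequalities \eqref{eq:spectrum} follow at once from (i), (ii), (v) and \eqref{eq:chain}.

\begin{proof}[Proof of necessity in Theorem \ref{t:vectors}]
Let $n=1$. Then $\rho_j\leq\sigma_j$ for all $j\leq m$. Indeed, this is (iii) if $\sigma_{j-1}<\alpha$, and otherwise $\sigma_j\geq1+\beta\geq\rho_j$. Together with (v) and \eqref{eq:chain} this gives \eqref{eq:row}.

Let $m=p=1$. By \eqref{eq:MM}, statement (iv) applies to every $k$. Together with \eqref{eq:chain} it gives all of \eqref{eq:column} except the third lower bound.

To prove that bound, note that $N_k\leq N_n=X$, and put $\eta_k=\limsup h_k$. For $k<n$, independence gives $S_{k+1}-kq\geq U_d\to\infty$. So for each $t$ there is a first $s\geq t$ with $S_{k+1}'(s+)>k$. By Lemma \ref{l:main}(b), \eqref{eq:growth} and \eqref{eq:mono},
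\[ h_{k+1}(s^+)\geq\frac{Y(s)+N_k(s)}{X(s^+)}\geq\alpha+\frac{h_k(t)}r\,. \]
Thus $\eta_{k+1}\geq\alpha+\eta_k/r$, and $1=\eta_n\geq\alpha\bs_{d-l}+r^{l-d}\eta_{l-1}$. Since $S_l-(l-1)q=(1-h_{l-1})X$, we get $\rho_l\geq1-\eta_{l-1}\geq(1+\beta-r)\sigma_{d-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Here $p=1$, $n\geq2$, and we take $\alpha>1$. The proof of (iii) shows that $S_2\leq(1+r)X$. Fix $c<B_2$ and put $D=(1-c)(1+\beta)$. By (iii), $B_2<1$ and $D\geq\alpha-1$.

Since $\limsup S_3/q\geq3/(1+\ga_1)>1$, there are arbitrarily large $s$ with $S_3'(s)>1$. Let $v_1\leq s$ be the last point with $S_2'(v_1-)<1$, and let $v_2\geq s$ be the first point with $S_2'(v_2+)<1$. Then $S_3'(v_2+)<2$, so by (T3) we have $P_3(\tau)=P_4(\tau)$ for some $\tau\in[s,v_2]$. Also $S_2-U_3=U_4+\ldots+U_d$. Applying Lemma \ref{l:main}(a) at $v_1$ and just to the right of $v_2$, we get
\begin{equation}\label{eq:v1v2}
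  \alpha X(v_1)\leq U_3(v_1)\leq U_4(v_2)\leq S_2(v_2)-U_3(v_2)\leq(1+r-\alpha)X(v_2).
\end{equation}

Next we show that $(\alpha-1)X(v_2)\leq DX(v_1)$. This is clear if $X(v_2)=X(v_1)$. Otherwise take $t$ slightly greater than $v_2$, so that $u=t^->v_1$. At $u$ the slope of $P_1$ either drops to zero or is not an integer, whence $P_1(u)=P_2(u)$. As $q-S_2$ does not increase on $[v_1,v_2]$,
\[ (\alpha-1)X(t)\leq u-S_2(u)\leq v_1-S_2(v_1)+t-v_2\leq DX(v_1)+t-v_2. \]
Let $t\to v_2$. With \eqref{eq:v1v2} this gives $\alpha(\alpha-1)\leq(1+r-\alpha)D$. Passing to the limit, we obtain $1+r>\alpha$ and \eqref{eq:two}.

For $\ga_1>1$ Theorem \ref{t:german} says that $\rho_2\leq1+r$. The right side of \eqref{eq:two} is less than $1+r$ if and only if $(r+1)(r-\alpha)<0$.

For the example, interpolate linearly between
\[ P(7)=(3,3,3,5),\quad P(8)=(3,3,4,6),\quad P(10)=(4,4,6,6),\quad P(14)=2P(7), \]
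and put $P(2q)=2P(q)$. Here $P_1=P_2$, the successive slopes of $S_2$ on $(7,14)$ are $0,1$, and those of $S_3$ on $(10,20)$ are $1,2$. So $P$ is a template, and $P_1/q$ oscillates between $3/8$ and $3/7$.
\end{proof}

\section{Proof of optimality}\label{sec:opt}

Now $\alpha$ and $\beta$ are the prescribed values. By Theorem \ref{t:DFSU} it suffices to construct templates. We repeatedly use the fact that if $S$ is concave on a segment, then $S(q)/q$ takes its minimum at an endpoint. For a vector $x$ we write $\Sigma x$ for the sum of its coordinates.

The first construction is a variant of the one used by Roy \cite{R}.

\begin{lemma}\label{l:roy}
Consider a sequence of points of $\R^d$ with positive nondecreasing coordinates, in which any two consecutive points $z$, $z'$ satisfy $z_j'\geq z_{j+1}$ for $j<d$. Join $z$ to $z'$ by the path
\[ Q_j=\min(\max(\xi,z_j),z_j'),\qquad z_1\leq\xi\leq z_d', \]
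parametrized by $q=\Sigma Q$. Then $Q$ satisfies \textup{(T1)--(T3)} with $n=1$, and each sum $Q_1+\ldots+Q_l$ is concave between consecutive points.
\end{lemma}

\begin{proof}
The segments $[z_j,z_j']$ cover $[z_1,z_d']$. The moving coordinates are those with $i_1<j\leq i_2$, where $i_1=\#\{j:z_j'<\xi\}$ and $i_2=\#\{j:z_j<\xi\}$. Each has slope $1/(i_2-i_1)$. As $i_1$, $i_2$ do not decrease, the slope of $Q_1+\ldots+Q_l$ does not increase. It equals $1$ for $\xi<z_{l+1}$ and $0$ for $\xi>z_l'$, and in between $Q_l=Q_{l+1}$. So where $Q_l<Q_{l+1}$, the slope can change only at a point of the sequence, and only from $0$ to $1$.
\end{proof}

If $r=1$ in Theorem \ref{t:vectors}, then $\alpha=m/n$, the two bounds for $\rho$ coincide, and $P_j=nq/d$ is a suitable template. So we assume $r>1$.

\subsection{Proof of Theorem \ref{t:vectors} for $n=1$}

Put $\delta=1+\beta-\alpha$. By \eqref{eq:MM}, $\delta\leq r^m$. Consider the following sets of nondecreasing vectors in $\R^m$:
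\begin{align*}
  K&=\{x:\ x_1=1,\ \ \Sigma x=\alpha,\ \ x_j\leq r^{j-1}\ (j\leq m),\ \ x_m\leq\delta\},\\
  A(x)&=\{y:\ \Sigma y=\beta,\ \ y_j\leq r^j\ (j\leq m),\ \ y_j\geq x_{j+1}\ (j<m)\}.
\end{align*}
Let $x\in K$ and $y\in A(x)$. Since $\alpha\geq m$, there is a unique $\kappa\in(0,y_m]$ with $\sum_j\max(y_j,\kappa)=\alpha\kappa$. It depends continuously on $y$, and $\kappa\geq r\geq y_1$. As $y_m\leq\beta-(\alpha-1)=\delta$, the vector $x'$ with coordinates $\max(y_j/\kappa,1)$ lies in $K$. We call $y$ a \emph{move} from $x$ to $x'$.

To an infinite succession of moves $y^{(i)}$ we attach the points $c_i(1,y^{(i)})$, where $c_{i+1}=\kappa(y^{(i)})c_i$. They satisfy the hypothesis of Lemma \ref{l:roy}. Between consecutive points, $Q_1/q$ is largest at $\xi=z_1'$, where it equals $1/(1+\alpha)$. Hence the template has
\[ \ga_1=\alpha,\qquad\gb_1=\beta,\qquad\rho_l=\liminf_{i\to\infty}\big(1+y_1^{(i)}+\ldots+y_{l-1}^{(i)}\big). \]

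We use two moves, both continuous in $x$. The \emph{shift} is $y=(x_2,\ldots,x_m,\delta)$. The \emph{levelling} is
\[ y_j=\max(x_{j+1},\min(r^j,w)),\qquad x_{m+1}:=x_m, \]
with $w$ chosen so that $\Sigma y=\beta$. This is possible, since the sum is $\alpha-1+x_m\leq\beta$ for $w=0$ and $r\sigma_m\geq\beta$ for $w=r^m$. The resulting vector is unique.

Choose $w^\ast\in[r,r^m]$ so that the vector $y_j^\ast=\min(r^j,w^\ast)$ has sum $\beta$, and put $x^\ast=y^\ast/r$. Since $y_j^\ast\geq x_{j+1}^\ast$, we have $y_m^\ast\leq\delta$, so $x^\ast\in K$. In a levelling we may take $w\leq w^\ast$. If $x_m\leq w^\ast$, then $y=y^\ast$ and $x'=x^\ast$. Otherwise $y_m=x_m$ and $x_m'\leq x_m/r$. Thus some fixed number $N$ of levellings takes every point of $K$ to $x^\ast$.

Fix $\lambda\in[0,1]$. Start at $x^\ast$ and make $m$ moves, each equal to $\lambda$ times the shift plus $1-\lambda$ times the levelling. These are moves because $A(x)$ is convex. Then make $N$ levellings, and repeat this cycle forever. The resulting $\rho_l$ is continuous in $\lambda$. It remains to check that it reaches both ends of \eqref{eq:row}.

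For $\lambda=0$ we get $\rho_l=1+y_1^\ast+\ldots+y_{l-1}^\ast$. This is the $j$-th term of the minimum in \eqref{eq:row}, where $j$ is the number of $i\in\{0,\ldots,l-1\}$ with $r^i\leq w^\ast$.

For $\lambda=1$, write $x^\ast=(1,r,\ldots,r^{k-1},\omega,\ldots,\omega)$ with $1\leq k\leq m$ and $\omega<r^k$. A shift has $1+y_1+\ldots+y_{l-1}=x_1+\ldots+x_l$, and $x'=y/r$ whenever $x_2=r$. If $k>m-l$, then after $m-l$ shifts the first $l$ coordinates have sum $r^{l-m}(\alpha-\sigma_{m-l})$. If $k\leq m-l$, then after $k$ shifts they all equal $1$. In both cases the next shift shows that $\rho_l$ does not exceed the left side of \eqref{eq:row}. \qed

\subsection{Proof of Theorem \ref{t:vectors} for $m=1$}

Consider vectors $y$ with $1=y_0\geq y_1\geq\ldots\geq y_n>0$ and $\Sigma y=y_1+\ldots+y_n=1/\beta$. For two such vectors write $y\to y'$ if for some $\kappa>0$ the numbers $x_j=\min(\kappa y_j',1)$ satisfy
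\begin{equation}\label{eq:arrow}
  \Sigma x=1/\alpha,\qquad x_j\geq y_{j-1}\quad(1\leq j\leq n).
\end{equation}
The first condition forces $\kappa\geq r$.

Given an infinite chain of arrows, apply Lemma \ref{l:roy} to the points $c(y_n,\ldots,y_1,1)$, multiplying $c$ by $\kappa$ at each step. Put $P_j=q-Q_{d+1-j}$. This is a template with $m=1$, and it corresponds to an independent column because $Q_1\to\infty$. Between consecutive points, $(q-P_1)/P_1=Q_d/(q-Q_d)$ is least at $\xi=z_d$, where it equals $\alpha$. Hence
\[ \ga_1=\alpha,\qquad\gb_1=\beta,\qquad\rho_l=\beta\liminf(y_l+\ldots+y_n). \]

Choose $w^\ast\in[r^{-n},r^{-1}]$ so that the vector $y_j^\ast=\max(r^{-j},w^\ast)$ has sum $1/\beta$. This is possible since $\bs_n\leq1/\alpha\leq n$. The number $\beta(y_l^\ast+\ldots+y_n^\ast)$ is the $j$-th term of the minimum in \eqref{eq:column}, where $j$ is the number of $i\in\{0,\ldots,l-1\}$ with $r^{-i}>w^\ast$.

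Let $\rho>0$ satisfy \eqref{eq:column}. By continuity there is a vector
\[ e_j=\max(\mu r^{-j},w),\qquad\text{with }\ 0<\mu<1,\ w=0\quad\text{or}\quad\mu=1,\ 0\leq w\leq w^\ast, \]
such that $e_l+\ldots+e_n=\rho/\beta$. This sum is at most $\sigma_{d-l}e_n$, so the third lower bound in \eqref{eq:column} gives
\begin{equation}\label{eq:en}
  e_n\geq1+1/\beta-1/\alpha.
\end{equation}
The second lower bound says that $l-1+\rho/\beta\geq1/\beta$. So there is a vector $\bar y$ of our class with $\bar y_j=e_j$ for $j\geq l$ and $y_j^\ast\leq\bar y_j\leq1$ for $j<l$.

We shall construct a finite cycle $y^\ast\to\ldots\to\bar y\to\ldots\to y^\ast$ all of whose members are $\geq e$ coordinatewise. Repeating it gives $\rho_l=\rho$. If \eqref{eq:column} allows $\rho=0$, this value is obtained by concatenating cycles with $\rho\to0$.

\emph{From $\bar y$ to $y^\ast$.} Given $y\geq e$, put $y_j'=\max(y_{j-1}/r,w')$. For $w'=1/r$ the sum is $n/r\geq1/\beta$. For $w'=w$ it is at most $1/\beta$. This follows from \eqref{eq:en} if $w=0$, and from the inequalities $y_j'-e_j\leq(y_{j-1}-e_{j-1})/r$, with $e_0=1$, if $\mu=1$. So some $w'\in[w,1/r]$ gives $\Sigma y'=1/\beta$. Then $y'\geq e$, and $y\to y'$ with $\kappa=r$.

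After $n$ such steps $y_j\geq r^{-j}$ for all $j$. From then on we may take $w'\leq w^\ast$. After $n$ more steps $y\leq y^\ast$, and therefore $y=y^\ast$.

\emph{From $y^\ast$ to $\bar y$.} We work backwards. Say that $y'$ has \emph{type} $k$, where $1\leq k\leq n$, if $r^jy_j'\geq1$ for $j\leq k$, while the numbers $r^jy_j'$ with $j>k$ are equal to each other and less than $1$. The vector $\bar y$ has type $l-1$ or $n$.

Let $y'\geq e$ have type $k$. Since $1/\alpha\leq n$, we can choose $\kappa$ with $\Sigma x=1/\alpha$. Then $x_j\geq r^{1-j}$ for $j\leq k$, and in particular $x_1=1$. There are two cases.

Suppose that $x_j<r^{1-j}$ for some $j$. Then $k<n$, $w=0$, and $x_j=\nu r^{1-j}$ for all $j>k$, with $\mu\leq\nu<1$. Also $k\geq2$, because $\Sigma x\geq\bs_n$. Put
\[ y_j=(1-\lambda)r^{-j}+\lambda x_{j+1}\quad(j<k),\qquad y_j=\nu r^{-j}\quad(j\geq k). \]
For $\lambda=0$ the sum is less than $\bs_n/r\leq1/\beta$. For $\lambda=1$ it equals $1/\alpha-1+\nu r^{-n}$, which is at least $1/\beta$ by \eqref{eq:en}. A suitable $\lambda$ gives a vector $y\geq e$ of type $k-1$ with $y\to y'$.

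Suppose now that $x_j\geq r^{1-j}$ for all $j$, as is always the case for type $n$. Put
\[ y_j=\min(x_{j+1},\max(r^{-j},w')),\qquad x_{n+1}:=x_n. \]
The sum is at most $1/\beta$ for $w'=w^\ast$, and equals $1/\alpha-1+x_n\geq1/\beta$ for $w'=1$. A suitable $w'\in[w^\ast,1]$ gives a vector $y$ of type $n$ with $y\to y'$ and $y_n\geq\min(ry_n',w^\ast)\geq e_n$. Hence $y\geq e$.

The first case can occur only finitely many times. Repeating the second one, we eventually have $x_n\geq w^\ast$, and then $y=y^\ast$. \qed

\subsection{Proof of Theorems \ref{t:higher} and \ref{t:spectrum}}

Let $\alpha\geq m/n$, and let $(a_i)_{i\in\Z}$ be a positive sequence whose ratios $a_{i+1}/a_i\geq1$ are periodic, with maximum $r>1$. For $q>0$ put
\[ \ell_i(q)=\max(a_i,\,q-\beta a_i),\qquad q_i=(1+\beta)a_i,\qquad W_i=q_i-\beta a_{i-n}. \]
Let $\ell_{(1)}\leq\ell_{(2)}\leq\ldots$ be the smallest of the values $\ell_i(q)$, and $\Lambda_j=\ell_{(1)}+\ldots+\ell_{(j)}$. For a geometric sequence these functions form the pattern of a regular graph \cite{SS2}. We cut this pattern off at a variable height.

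\begin{lemma}\label{l:water}
Suppose that for every $i$
\begin{equation}\label{eq:W}
  W_i\leq a_{i+m},\qquad \beta\sum_{j=1}^na_{i-j}\leq\sum_{j=0}^{m-1}\min(a_{i+j},W_i).
\end{equation}
Then there is a template with $\ga_1=\alpha$, $\gb_1=\beta$, for which
\begin{equation}\label{eq:water}
  S_l=\min_{1\leq j\leq l}\Big(\Lambda_j+\frac{l-j}{d-j}(nq-\Lambda_j)\Big),\qquad B_l=\min_i\frac{S_l(q_i)}{q_i}\qquad(l<d).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $q$ the sequence $\ell_i(q)$ is first nonincreasing and then nondecreasing. So its $d$ smallest terms can be taken with consecutive indices $i-n,\ldots,i+m-1$, and the second condition in \eqref{eq:W} gives $\Lambda_d\geq nq$. Hence there is a unique $w(q)\leq\ell_{(d)}(q)$ such that the functions
\[ P_j=\min(\ell_{(j)},w),\qquad 1\leq j\leq d, \]
have sum $nq$. It is continuous and piecewise linear, and $nq/d\leq w<q$. Thus (T1) holds. On an interval where $P_j<P_{j+1}$, the function $S_j$ is the sum of $j$ fixed functions $\ell_i$, which gives (T3).

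To check (T2), let $q_i<q<q_{i+1}$ be a generic point. The functions below $w$ are $\ell_{i-u+1},\ldots,\ell_i$, of slope $1$, and $\ell_{i+1},\ldots,\ell_{i+v}$, of slope $0$, where $u+v<d$. Since $w'=(n-u)/(d-u-v)$, we must show that $v\leq m$ and $u\leq n$.

If $v>m$, then $\ell_{i+1-n}(q)<W_{i+1}\leq a_{i+1+m}<w$. So $u\geq n$, contrary to $u+v<d$. If $u>n$, then $w>\ell_{i-n}(q)>W_i$, and therefore
\[ nq=S_d\geq\sum_{j=0}^n(q-\beta a_{i-j})+\sum_{j=1}^{m-1}\min(a_{i+j},W_i). \]
As $q-\beta a_i>a_i$, this contradicts \eqref{eq:W}. So $P$ is a template.

The ratio $\ell_{(1)}/q$ oscillates between $1/(1+\beta)$ and $1/(1+\alpha)\leq n/d$. Hence $P_1=\ell_{(1)}$, $\ga_1=\alpha$ and $\gb_1=\beta$. Each term of the first minimum in \eqref{eq:water} is at least $S_l$, by (T1) and $S_j\leq\Lambda_j$. Equality holds for the largest $j\leq l$ with $\ell_{(j)}\leq w$. Finally, every $\Lambda_j$ is concave on $[q_i,q_{i+1}]$, being a minimum of linear functions. Hence so is $S_l$.
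\end{proof}

\begin{proof}[Proof of Theorem \ref{t:higher}]
For the construction we may assume $p=1$ and then add $p-1$ zero columns. Take $a_i=r^i$. Then $W_0=1+(r-1)\alpha\bs_n\leq r^m$. Let $k\leq m$ be least with $W_0\leq r^k$. For $i=0$, the left side of the second condition in \eqref{eq:W} is $(W_0-1)/(r-1)\leq\sigma_k$, and the right side is at least $\sigma_k$. So Lemma \ref{l:water} applies and gives \eqref{eq:higher}.

By \eqref{eq:chain}, the extremal property will follow if every matrix with $\ga_p=\alpha$, $\gb_p=\beta$ satisfies $B_{p+i}\leq C_{p+i}$ for $0\leq i\leq k$. Note that
\[ r^i\leq1+\beta-\alpha\iff\sigma_i\leq\alpha,\qquad 1+\beta-\alpha r^{1-i}\leq r\iff\alpha\bs_i\leq1. \]
If $\sigma_i<\alpha$, then $C_{p+i}=\sigma_{i+1}B_p$, and we use (iii). If $\sigma_{i-1}<\alpha\leq\sigma_i$, then $C_{p+i}=\sigma_iB_p+1-\alpha B_p$. Here (iii) gives $B_{p+i-1}\leq\sigma_iB_p<1$, and we use (i). If $\alpha\bs_i\leq1$, then $C_{p+i}=i+(1-\alpha\bs_i)B_p$, and we use (iv).
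\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spectrum}]
If $\alpha\geq m$, then $T=r$, and the interval \eqref{eq:spectrum} is nonempty only if $\alpha\leq\sigma_m$. It coincides with \eqref{eq:row} for $l=2$, so we take a row from Theorem \ref{t:vectors} and add $n-1$ zero rows. From now on $\alpha<m$. Then $n\geq2$, and the left side of \eqref{eq:spectrum} equals $2$.

\emph{The right endpoint for $r\geq2$.} If $m\geq3$, or if $m=2$ and $\alpha\leq3/2$, then $r^m\geq1+\beta$. This implies $\alpha\bs_n\leq\sigma_m$, and Theorem \ref{t:higher} gives $\rho_2=1+T$. If $m=2$ and $3/2<\alpha<2$, then $\alpha\bs_2\leq\sigma_2$. Theorem \ref{t:higher} gives a $2\times2$ matrix with $\rho_2=1+r$, and we add zero rows.

\emph{The whole interval for $r\geq mn^2$.} Let the ratios $a_{i+1}/a_i$ repeat the pattern $r,r,t$, where $1\leq t\leq r$ if $m\geq3$, and $2n\leq t\leq r$ if $m=2$. We check \eqref{eq:W}, normalizing $a_i=1$. Since $a_{i-2}\leq1/r$,
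\[ \max(n\alpha,\beta/2)\leq\beta-\alpha\leq W_i\leq1+\beta. \]
The first condition holds because $a_{i+m}\geq r^2$ for $m\geq3$, and $a_{i+2}\geq2nr$ for $m=2$.

The left side of the second condition is at most $\beta a_{i-1}+(n-1)\alpha$. If $a_{i-1}=1/r$, this is $n\alpha\leq\min(a_{i+m-1},W_i)$. Otherwise $a_{i-1}=1/t$, $a_{i+1}=r$ and $a_{i+2}=r^2$. For $m\geq3$ the right side is then at least $n\alpha+W_i\geq\beta+(n-1)\alpha$. For $m=2$ the left side is at most $\beta/(2n)+n\alpha\leq\beta/n\leq\min(r,W_i)$.

So Lemma \ref{l:water} applies, and it gives
\[ \rho_2=1+\min\Big(t,\ 1+\beta-\frac\beta t\,,\ \frac{n(1+\beta)-1}{d-1}\Big). \]
This is continuous in $t$, does not exceed $1+t$, and equals $1+T$ at $t=r$. The proof is complete for $m\geq3$. For $m=2$ it remains to obtain $\rho_2=1+t$ for $1\leq t\leq\min(2n,T)$.

\emph{The remaining values for $m=2$.} Here $\beta\geq4n$. Let $P^0$ be the template of Lemma \ref{l:water} with $a_i=r^i$. Directly from its definition, with $\omega=1+\alpha-2/n\in[1,3)$,
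\[ P^0(1+\alpha)=(1,1,\omega,\ldots,\omega),\qquad P^0(2n+1)=(1,2n-1,\ldots,2n-1). \]
Put $E=2-2/n$, $A=3^{N+1}+E$ and $A'=(\beta-t)A$, where $N$ is so large that $2-E/A\geq\alpha$. Starting from $P^0(1+\alpha)$, we construct a path in three stages.

In the first stage $P_4=\ldots=P_d$ have slope $1$, so that $q=S_3-E$. The triple $(P_1,P_2,P_3)$ follows the path of Lemma \ref{l:roy} through the points
\[ (1,1,\omega),\quad(3^i,3^{i+1},3^{i+1}+E)_{0\leq i\leq N},\quad(A,tA,A'+E),\quad(A',3A',3A'+E). \]
This stage ends at $q=7A'$. Put $s=3A'$.

In the second stage the components are $s$, $q-2s$, $q-4A'+E$, listed in increasing order, and a top block of $n-1$ equal components of slope $(n-2)/(n-1)$. The block absorbs $q-4A'+E$ on meeting it, and continues with slope $(n-1)/n$. It meets $q-2s$ at $q=(2n+1)s$, where $P=sP^0(2n+1)$.

In the third stage $P(q)=sP^0(q/s)$, until $q=(1+\alpha)rs$. There we reach $rs$ times the starting point, and we continue self-similarly.

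Conditions (T1)--(T3) hold within each stage, so we check (T3) at the junctions. At the start of the first stage only $j=2$ matters, and only if $\omega>1$. Then $S_2$ has slope $1$ on both sides. At the start of the second stage the slopes of $(S_1,S_2,S_3)$ change from $(0,0,1)$ to $(1,1,2)$. At the start of the third stage only $j=1$ matters, and $S_1$ is locally constant. So $P$ is a template.

In the first two stages the ratio $(q-P_1)/P_1$ is monotone between the values $\alpha$, $6$, $2$, $2-E/A$, $\beta$ and $2n$, all of which lie in $[\alpha,\beta]$. In the third stage it also lies in $[\alpha,\beta]$. Hence $\ga_1=\alpha$ and $\gb_1=\beta$.

In the third stage, including its endpoints, $S_2/q\geq(1+T)/(1+\beta)$. In the second stage $S_2$ is linear, and in the first it is concave between the listed points. At the listed points after the initial one, $S_2/q$ equals $4/7$, except at $(A,tA,A'+E)$, where it equals
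\[ \frac{1+t}{1+\beta}\leq\frac{1+2n}{1+4n}<\frac47\,. \]
Therefore $\rho_2=1+t$.
\end{proof}

\end{document}
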